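\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EV}{\mathbf{E}}
\newcommand{\PR}{\mathbf{P}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\oPi}{\overline{\Pi}}

\begin{document}

\title[Symmetric queues in heavy traffic]{Symmetric queues in heavy traffic:\\ Brownian limits and diversity processes}
\author{Claude}
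\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Zwart's conjecture that in heavy traffic the queue length of every symmetric $M/G/1$ queue with finite service variance converges to the same reflected Brownian motion. We extend this to multiclass networks of symmetric queues. For regularly varying service times of infinite variance, we show that the queue length is tight under every symmetric discipline, with continuous limit points. This yields a functional limit theorem for processor sharing with no further condition on the service law. In this regime the limit depends on the discipline, and for some disciplines it does not exist. The method has parallels with work of Forman, Pal, Rizzolo and Winkel on interval partition diffusions: the workload is the total mass of a pseudo-stationary partition, and the queue length is its diversity.
\end{abstract}

\maketitle

\section{Introduction}

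The symmetric queues of Kelly \cite{Kelly} are a family of single-server queues that includes processor sharing (PS) and preemptive last-come-first-served (LCFS). They owe their prominence to insensitivity: with Poisson arrivals, the stationary queue length is geometric and depends on the service law only through its mean. Networks of such queues have product-form stationary laws \cite{Barbour,BCMP,Kelly} and are standard models of computer and communication systems.

Much less is known about their paths. Heavy-traffic limit theorems for the queue length have been proved for LCFS \cite{Limic00,Limic01} and for PS \cite{Gromoll,LS,LSZ}, in each case by methods specific to the discipline. Our aim is to treat all symmetric disciplines at once.

\begin{definition}\label{def:symmetric}
A \emph{symmetric discipline} is an array $\gamma(n,i)\ge0$, $1\le i\le n$, with $\sum_i\gamma(n,i)=1$ for every $n$. When $n$ jobs are present, they occupy positions $1,\ldots,n$, and a server of speed $v$ works on position $i$ at rate $v\gamma(n,i)$. A job that arrives to find $n-1$ others is inserted at position $i$ with probability $\gamma(n,i)$. Insertions and departures preserve the order of the other jobs. PS is the case $\gamma(n,i)=1/n$, and LCFS is the case $\gamma(n,n)=1$.
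\end{definition}

Our terminology, and our reading of the heavy-tailed queue length as a diversity, come from the study by Forman, Pal, Rizzolo and Winkel \cite{FPRW} of diffusions on interval partitions. Those authors let the total mass of a partition fluctuate as an autonomous one-dimensional process. They show that the rest of the state retains an explicit law, a property that they call \emph{pseudo-stationarity} and first establish under an exponential or gamma randomization. They measure the number of blocks by the \emph{diversity}, a normalized count of the blocks above a small threshold. Finally, they use a time-change, \emph{de-Poissonization}, to pass from a branching construction to the process of interest.

We regard the list of jobs in a queue as an interval partition. Its total mass is the workload, which does not depend on the discipline. At an exponential time its law is explicit, and does not depend on the discipline either. Our main step is to apply this law at the arrival and departure times of large jobs, one scale at a time. This controls the queue length uniformly in time, with no analysis of the dynamics of any particular discipline.

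\subsection{Main results}\label{sec:main}

Let $A$ be a finite measure on $(0,\infty)$ with $\int s\,A(ds)=1$. Arrival times and sizes of jobs form a Poisson random measure with intensity $\Leb\otimes A$. We consider a sequence of queues indexed by $r\to\infty$, with server speeds $v=v_r$ such that
\begin{equation}\label{eq:HT}
 r(v_r-1)\to\kappa\in\BR .
\end{equation}
Up to a linear time-change, this is the same as fixing the speed and varying the arrival rate. The discipline may depend on $r$. Let $Q(t)$ be the number of jobs present at time $t$, and let the \emph{workload} $W(t)$ be the sum of their residual sizes. Convergence of processes refers to the Skorokhod $J_1$ topology.

\begin{theorem}\label{thm:RBM}
Suppose that $\sigma^2:=\int s^2A(ds)<\infty$ and that the queue starts empty. Then, for any symmetric disciplines,
$$\big(r^{-1}W(r^2t),\,r^{-1}Q(r^2t)\big)_{t\ge0}\ \Longrightarrow\ \big(W^*,\,2\sigma^{-2}W^*\big),$$
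where $W^*$ is reflected Brownian motion started from $0$, with drift $-\kappa$ and variance $\sigma^2$.
\end{theorem}

The same argument applies to networks. Consider $J$ stations, each with its own symmetric discipline. A customer has an \emph{itinerary} $w=((j_1,s_1),\ldots,(j_k,s_k))$, where $k=k(w)\ge1$. This customer visits stations $j_1,\ldots,j_k$ in turn and requires service $s_l>0$ at the $l$th visit. Write $\xi=\xi(w):=\sum_l s_l\mathbf e_{j_l}\in\BR^J$ for the total requirement, and $|\cdot|$ for the $\ell^1$ norm.

Now let $A$ be a finite measure on itineraries with $\int\xi_j\,dA=1$ for each $j$, and let customers arrive with Poisson intensity $\Leb\otimes A$. This allows feedback, any number of classes, and dependence between the service times of a customer. Station $j$ has speed $v_j$, where $r(v_j-1)\to\kappa_j$. Here $Q(t)$ is the vector of queue lengths. Define $\Gamma:=\int\xi\xi^{\mathsf T}dA$ and
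\begin{equation}\label{eq:Delta}
 \Delta_{ij}:=\int\sum_{l\colon j_l=j}s_l\Big(\tfrac12s_l\cf\{i=j\}+\sum_{l'>l\colon j_{l'}=i}s_{l'}\Big)A(dw).
\end{equation}

\begin{theorem}\label{thm:network}
Suppose that $\int(k^2+|\xi|^2)\,dA<\infty$, that $\Gamma$ is non-singular, and that all $\kappa_j>0$. Then $R:=\Delta^{-1}$ exists. For the stationary network, $(r^{-1}Q(r^2t),\,t\ge0)$ converges to the semimartingale reflecting Brownian motion in $[0,\infty)^J$ with drift $-R\kappa$, covariance $R+R^{\mathsf T}$ and reflection matrix $R$, started from independent exponential coordinates of rates $\kappa_j$.

Suppose in addition that $\int|\xi|^{2+\epsilon}dA<\infty$ for some $\epsilon>0$. If the stationary law is conditioned on $Q(0)=n_r$, where $n_r/r\to x$, then the same convergence holds with the limit started from $x$. In particular, the network may start empty.
\end{theorem}

We return to a single queue, started empty, and drop the assumption of finite variance. Suppose that
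\begin{equation}\label{eq:RV}
 x\mapsto A(x,\infty)\text{ is regularly varying with index }-(1+\alpha),\qquad\alpha\in(0,1).
\end{equation}
Choose $c=c_r$ such that $rc\,A(c,\infty)\to\alpha/\Gamma(1-\alpha)$, and set $Q_r(t):=r^{-1}Q(rct)$. For $p>0$ let $\Phi(p)$ be the positive root of $\kappa\Phi+\Phi^{1+\alpha}=p$.

\begin{theorem}\label{thm:tight}
Assume \eqref{eq:RV}. For any symmetric disciplines, the sequence $(Q_r)$ is tight, and every limit point $\bQ$ has continuous paths. The one-dimensional marginals of $\bQ$ do not depend on the disciplines. They are determined by the property that $\bQ(\tau)$ is exponential of rate $p/\Phi(p)$ whenever $\tau$ is an independent exponential time of rate $p$.
\end{theorem}

\begin{theorem}\label{thm:converge}
Assume \eqref{eq:RV} and $v_r\ge1$. Under PS, respectively LCFS, $Q_r$ converges in distribution to a continuous process $\bQ^{\rm PS}$, respectively $\bH$, whose law depends only on $\alpha$ and $\kappa$.
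\end{theorem}

In contrast with Theorem \ref{thm:RBM}, the agreement of marginals does not extend to processes.

\begin{theorem}\label{thm:nonuniversal}
Assume \eqref{eq:RV} and $v_r=1$. Then $\bQ^{\rm PS}$ and $\bH$ have different laws. Moreover, there is a symmetric discipline, not depending on $r$, for which both are limit points of $(Q_r)$.
\end{theorem}

All of these results use Poisson arrivals. We do not classify the limit points in Theorem \ref{thm:tight}, and we do not treat service laws of infinite variance in the Gaussian domain of attraction.

\subsection{Construction of the limits from scaffolding}\label{sec:constr}

Let $\kappa\ge0$ and let $\bX$ be the spectrally positive L\'evy process with $\EV e^{-\theta\bX(t)}=\exp(t(\kappa\theta+\theta^{1+\alpha}))$. In the terminology of \cite{FPRW}, this is the \emph{scaffolding}. Its jumps represent jobs. Let $\bW(t):=\bX(t)-\inf_{s\le t}\bX(s)$. LCFS reads each excursion of $\bW$ from left to right, whereas PS reads it from bottom to top.

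\begin{definition}\label{def:profile}
The \emph{profile} of an excursion of $\bW$ on an interval $(g,d)$ is the continuous function $\ell$ such that
$$O(y):=\Leb\{t\in(g,d)\colon\bW(t)\le y\}=\int_0^y\ell(z)\,dz,\qquad y\ge0.$$
The \emph{profile} of an excursion of $W_r(t):=c^{-1}W(rct)$ on $(g,d)$ is
$$\ell_r(y):=r^{-1}\#\{t\in[g,d)\colon W_r(t-)\le y<W_r(t)\}.$$
\end{definition}

\begin{theorem}\label{thm:identify}
In Theorem \ref{thm:converge}, $\bH$ is the height process of $\bX$, and $\bQ^{\rm PS}$ is the unique continuous process that satisfies
\begin{equation}\label{eq:PSlimit}
 \bQ^{\rm PS}(g+O(y))=\ell(y),\qquad y\ge0,
\end{equation}
for every excursion of $\bW$. Moreover, for each $a>0$, the profile of the first excursion of $W_r$ longer than $a$ converges in distribution, for the uniform norm, to the corresponding profile of $\bW$.
\end{theorem}

The last assertion is a functional limit theorem for binary homogeneous Crump--Mode--Jagers branching processes, conditioned to have a large total lifetime; see Section \ref{sec:scaffolding}.

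\subsection{Bigger picture: a conjecture by Zwart, and multiclass networks}

Kella, Zwart and Boxma \cite{KZB} conjectured that the law of $Q(t)$ at a fixed time, starting from empty, is the same for all symmetric disciplines. Fralix and Zwart \cite{FZ} proved this. Zwart \cite{Zwart} then conjectured that with finite variance the heavy-traffic limit of the whole process is also the same, and raised the corresponding problem for infinite variance. Theorem \ref{thm:RBM} proves the conjecture. It was known for LCFS, by Limic \cite{Limic00}. For PS, Gromoll \cite{Gromoll} proved it with renewal arrivals and more than four moments, and Lambert, Simatos and Zwart \cite{LSZ} with Poisson arrivals and two moments.

With infinite variance, the LCFS limit is known from \cite{DLG,LGLJ,Limic01}; we rederive it in a few lines. The candidate \eqref{eq:PSlimit} for the PS limit comes from \cite{LS,LSZ}. Lambert and Simatos \cite{LS} proved finite-dimensional convergence of profiles in general, but obtained tightness only for a specific Pareto service law. Theorems \ref{thm:converge} and \ref{thm:identify} remove this restriction. We know of no earlier process-level result for general symmetric disciplines.

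The heavy-traffic theory of Bramson \cite{Bramson} and Williams \cite{WilliamsMCQN} for multiclass networks assumes head-of-the-line service, which excludes both PS and LCFS. To our knowledge, Theorem \ref{thm:network} is new even when all stations use PS. We follow their route through multiplicative state space collapse, but obtain the collapse without fluid limits.

\subsection{Structure}

Section \ref{sec:prelim} sets up the model and collects the results that we quote. In Section \ref{sec:collapse} we establish pseudo-stationarity and deduce Theorems \ref{thm:RBM} and \ref{thm:network}. Section \ref{sec:diversity} concerns diversity and de-Poissonization, and contains the proofs of Theorems \ref{thm:tight}, \ref{thm:converge}, \ref{thm:identify} and \ref{thm:nonuniversal}. An estimate on local times is deferred to Appendix \ref{sec:rough}.

\section{Preliminaries}\label{sec:prelim}

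\subsection{The state space: lists of jobs}

We work with networks and assume throughout that $\int(k^2+k|\xi|)\,dA<\infty$. A single queue is the case $J=k=1$, where this holds automatically. For an itinerary $w$ write $S_l:=s_1+\cdots+s_l$, so that $S_0=0$ and $S_k=|\xi|$.

A \emph{job} is a triple $(w,l,y)$, meaning a customer with itinerary $w$ who is making visit $l$ and has residual requirement $y\in(0,s_l]$. A \emph{state} consists of one finite list of jobs for each station. We write $Z(t)$ for the state at time $t$ and $\emptyset$ for the empty state.

The process $Z$ is strong Markov. It follows a linear flow between \emph{events}. Each event has a \emph{label} $(w,l)$, where $l=0$ for an external arrival and $l\ge1$ for the completion of visit $l$. It also has a \emph{background}, which is the state with the customer concerned removed. Simultaneous completions are processed one at a time, in a fixed order.

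For a function $u$ on states and $1\le l\le k$, let $T_{w,l}u(z)$ be the expected value of $u$ after the job $(w,l,s_l)$ is inserted into $z$ according to the discipline $\gamma_{j_l}$ of station $j_l$. Set $T_{w,k+1}u:=u$. Thus, just after an event with label $(w,l)$ and background $z$, the expected value of $u$ is $T_{w,l+1}u(z)$.

\subsection{Total mass: workloads and reflecting Brownian motion}

The \emph{remaining work} of the job $(w,l,y)$ is the vector $y\mathbf e_{j_l}+\sum_{l'>l}s_{l'}\mathbf e_{j_{l'}}$. Let $U(t)$ be its sum over the jobs present at time $t$. For a single queue, $U=W$. Let $X(t)$ be the sum of $\xi$ over the arrivals up to time $t$, minus $(v_jt)_{j\le J}$. Whatever the disciplines,
\begin{equation}\label{eq:workload}
 U(t)=U(0)+X(t)+Y(t),\qquad\text{where }Y_j(t):=v_j\int_0^t\cf\{Q_j(s)=0\}\,ds .
\end{equation}
If $\int|\xi|^2dA<\infty$, then $r^{-1}X(r^2\,\cdot\,)$ converges to Brownian motion with drift $-\kappa$ and covariance $\Gamma$, by Donsker's theorem.

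A matrix is \emph{completely-$\mathcal S$} if each principal submatrix maps some non-negative vector to a strictly positive one.

\begin{lemma}\label{lem:matrix}
If $\Gamma$ is non-singular, then $R=\Delta^{-1}$ exists and is completely-$\mathcal S$, and $R\Gamma R^{\mathsf T}=R+R^{\mathsf T}$.
\end{lemma}

\begin{proof}
Expanding $\xi\xi^{\mathsf T}$ gives $\Gamma=\Delta+\Delta^{\mathsf T}$. Hence $\Delta$ is invertible and the identity holds. In particular $x^{\mathsf T}Rx>0$ for $x\ne0$. If a principal submatrix $R'$ violated the condition, Ville's theorem of the alternative would give $x\ge0$, $x\neq0$, with $x^{\mathsf T}R'\le0$. Then $x^{\mathsf T}R'x\le0$, a contradiction.
\end{proof}

Call a triple $(f,x,y)$ of c\`adl\`ag paths \emph{regulated} if $f=x+Ry$ takes values in $[0,\infty)^J$, and each $y_j$ is continuous and non-decreasing, starts at $0$, and satisfies $\int\cf\{f_j>0\}\,dy_j=0$. A semimartingale reflecting Brownian motion (SRBM) is the first component of a regulated triple in which $x$ is a Brownian motion with drift, in the filtration of the triple. For completely-$\mathcal S$ matrices and non-singular covariance, it exists and is unique in law \cite{TW}.

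\begin{lemma}[Sections 4 and 5 of \cite{WilliamsInv}]\label{lem:Williams}
Let $R$ be completely-$\mathcal S$.
\begin{enumerate}
\item[(i)] There is $C=C(R)$ such that $\sup_{[0,t]}|f|\le C\sup_{[0,t]}|x|$ for all regulated triples and all $t$.
\item[(ii)] Let $(f_r,x_r,y_r)$ be random regulated triples such that $x_r$ converges to a Brownian motion with drift and non-singular covariance. Then the triples are tight, with continuous limit points. Suppose that in every limit point $x-x(0)$, minus its drift, is a martingale in the filtration of the triple. Then $f_r$ converges to the corresponding SRBM.
\end{enumerate}
\end{lemma}

\subsection{Scaffolding: jumps describe jobs}\label{sec:scaffolding}

Consider a single queue under \eqref{eq:RV}. The process $X_r(t):=c^{-1}X(rct)$ has L\'evy measure $\Pi_r$ with tail $\oPi_r(x)=rc\,A(cx,\infty)$. This tail converges to $\oPi(x):=\alpha x^{-1-\alpha}/\Gamma(1-\alpha)$. By Karamata's theorem, the Laplace exponent of $X_r$ converges to $\kappa\theta+\theta^{1+\alpha}$, so $X_r\Rightarrow\bX$. Also $c/r\to\infty$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, there are constants $x_0,C>0$ such that, for large $r$,
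\begin{equation}\label{eq:Potter}
 C^{-1}\epsilon^{-1-\alpha/2}\le\oPi_r(\epsilon)\le C\epsilon^{-2}\quad\text{for }x_0/c\le\epsilon\le1,\qquad\text{and}\qquad\oPi_r(0)\le Cc^2 .
\end{equation}

For the rest of this subsection let $\kappa\ge0$ and $v\ge1$. The following facts hold almost surely; see \cite[Chapters V--VII]{Bertoin} and \cite{Boylan}. The process $\bX$ has continuous local times. The zero set of $\bW$ is Lebesgue-null. Each excursion interval $(g,d)$ is bounded, and $\bW(t-)>0$ on it. The running infimum of $\bX$ is strictly larger before $g$, and strictly smaller after $d$, than it is on $[g,d]$. For fixed $a$, no excursion has length $a$.

\begin{lemma}[\cite{LGLJ}; Chapter 1 of \cite{DLG}]\label{lem:height}
The height process $\bH$ is the continuous process such that, for each $t$, in probability,
$$\bH(t)=\lim_{\epsilon\downarrow0}\frac{\Gamma(1-\alpha)}{1+\alpha}\,\epsilon^\alpha\,\#\Big\{s\le t\colon\bX(s)-\bX(s-)>\epsilon,\ \bX(s-)<\inf_{[s,t]}\bX\Big\}.$$
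It is a.s.\ locally H\"older continuous of every order less than $\alpha/(1+\alpha)$.
\end{lemma}

The next representation combines results of Grishechkin \cite{Grishechkin} and Lambert \cite{Lambert}, as in \cite{LSZ}.

\begin{lemma}\label{lem:timechange}
For each excursion $(g_r,d_r)$ of $W_r$, with profile $\ell_r$, let
$$O_r(y):=\Leb\{t\in(g_r,d_r)\colon W_r(t)\le y\}=v^{-1}\int_0^y\ell_r(z)\,dz,$$
and set $Q_r'(g_r+O_r(y)):=\ell_r(y)$ for $y\ge0$. Set $Q'_r:=0$ elsewhere. Then $Q_r'$ has the law of $Q_r$ under PS.
\end{lemma}

\begin{proof}
The two formulas for $O_r$ agree because an excursion crosses each level as often downwards as upwards. We now argue before scaling. Parametrize a PS busy period by the service $y$ given to each job present, so that $dy=v\,dt/Q$. In this time scale, each job lives for a time equal to its size, and new jobs appear with intensity $v^{-1}A$ per job present. This is a binary homogeneous Crump--Mode--Jagers process.

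By \cite{Lambert}, the jumping contour of its tree is a compound Poisson process with L\'evy measure $v^{-1}A$ and drift $-1$, started from the lifetime of the ancestor and stopped at $0$. Its jumps span the life intervals of the individuals. Run at speed $v$, the contour is an excursion of $W$. The formula for $Q'_r$ undoes the time-change. In both models the idle periods are independent exponentials of the same rate.
\end{proof}

\section{Pseudo-stationarity, state space collapse and Brownian limits}\label{sec:collapse}

\subsection{Pseudo-stationarity of symmetric queues}

For $\phi\ge0$, define measures on jobs and on states by
$$m_j(dw,l,dy):=v_j^{-1}\cf\{j_l=j,\ 0<y<s_l\}\,e^{-\phi(S_l-y)}A(dw)\,dy,\qquad M:=\bigotimes_{j=1}^J\sum_{n\ge0}m_j^{\otimes n}.$$
Note that $S_l-y$ is the service that the customer has received so far. Let
$$\psi(\phi):=\phi\sum_jv_j-\int\big(1-e^{-\phi|\xi|}\big)dA .$$
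Fix $q>0$. We consider two regimes.
\begin{enumerate}
\item[(E)] $J=1$, $Z(0)=\emptyset$, and $\phi$ is the positive root of $\psi(\phi)=q$. Then $m_1$ has mass $1-q/(v\phi)$.
\item[(S)] All $v_j>1$, $\phi=0$, and $Z(0)$ has law $\pi$, defined next. Then $m_j$ has mass $1/v_j$.
\end{enumerate}
In both regimes $M$ is finite, and we let $\pi$ be its normalization. Under $\pi$ the queue lengths are independent and geometric, and \emph{given the queue lengths, the jobs are independent}. In regime (S), $\pi$ is the product-form stationary law.

\begin{proposition}[Pseudo-stationarity]\label{prop:pseudo}
In either regime, for all measurable $h,g\ge0$,
\begin{gather}
 \EV\int_0^\infty qe^{-qt}h(Z(t))\,dt=\pi(h),\label{eq:pseudo1}\\
 \EV\sum_{(t,w,l,z)}qe^{-qt}g(w,l,z)=\int\sum_{l=0}^ke^{-\phi S_l}\,\pi\big(g(w,l,\cdot\,)\big)\,A(dw),\label{eq:pseudo2}
\end{gather}
where the sum on the left runs over the times, labels and backgrounds of all events.
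\end{proposition}

In regime (S), these are the classical product form and arrival theorem \cite{Barbour,Kelly}. In regime (E), \eqref{eq:pseudo1} is a form of the theorem of Fralix and Zwart \cite{FZ}. We give one proof for all cases, since we need \eqref{eq:pseudo2} in both regimes.

\begin{proof}
By monotone convergence we may take $h$ and $g$ bounded. Let
$$u(z_0):=\EV_{z_0}\bigg[\int_0^\infty e^{-qt}h(Z(t))\,dt+\sum_{(t,w,l,z)}e^{-qt}g(w,l,z)\bigg].$$
Then $u(z_0)$ is at most a constant times $1+\sum k(w)$, where the sum is over the jobs of $z_0$. By the standing moment assumption, all integrals below converge absolutely. Conditioning on the first external arrival shows that $u$ is absolutely continuous along each flow line. Its derivative $Du$ along the flow satisfies
\begin{equation}\label{eq:resolvent}
 qu=h+Du+\int\big(g(w,0,\cdot\,)+T_{w,1}u-u\big)A(dw).
\end{equation}

Fix the lists of pairs $(w,l)$, and let $n_j$ be their lengths. The residuals range over a box. The flow has constant velocity on this box, with component $-v_j\gamma_j(n_j,i)$ for position $i$ at station $j$. The density $\rho$ of $M$ on the box satisfies $D\rho=-\phi\rho\sum_jv_j\cf\{n_j>0\}$.

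Integrate $D(u\rho)$ along each flow line, and then over the lines. The result is the flux of $u\rho$ out through the faces $\{y=0\}$, minus the flux in through the faces $\{y=s_l\}$. Each face carries its Lebesgue measure times $v_j\gamma_j(n_j,i)$, and the factor $v_j$ cancels the factor $v_j^{-1}$ in $m_j$.

At almost every point of an exit face exactly one residual vanishes. The limit of $u$ there is $g(w,l,z)+T_{w,l+1}u(z)$, where $z$ is the background. This does not depend on $i$, and the weights $\gamma_j(n_j,i)$ sum to $1$. On the entry faces, the weighted sum over $i$ is $T_{w,l}u(z)$, because the discipline is symmetric. Integrating over all boxes, we obtain
\begin{align*}
 M(Du)={}&\phi\sum_jv_jM(u;\,Q_j>0)\\
 &+\int\sum_{l=1}^k\Big[e^{-\phi S_l}M\big(g(w,l,\cdot\,)+T_{w,l+1}u\big)-e^{-\phi S_{l-1}}M(T_{w,l}u)\Big]A(dw).
\end{align*}
The terms in the sum over $l$ that contain $u$ telescope to $e^{-\phi|\xi|}M(u)-M(T_{w,1}u)$. Hence integrating \eqref{eq:resolvent} against $M$ gives
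$$(q-\psi(\phi))M(u)+\phi\sum_jv_jM(u;\,Q_j=0)=M(h)+\int\sum_{l=0}^ke^{-\phi S_l}M\big(g(w,l,\cdot\,)\big)A(dw).$$
In regime (S) the left side is $qM(u)$. In regime (E) it is $v\phi\,u(\emptyset)$, and $M$ has mass $v\phi/q$. In both cases, dividing by the mass of $M$ turns the left side into $q\,\EV u(Z(0))$. Now take $g=0$ and $h=0$ in turn.
\end{proof}

\begin{corollary}\label{cor:union}
Let $B$ be a set of states and $\mathcal L$ a set of labels, both measurable. In either regime, the probability that some event up to time $t_0/q$ has its label in $\mathcal L$ and its background in $B$ is at most
$$e^{t_0}q^{-1}\pi(B)\int\#\{l\colon(w,l)\in\mathcal L\}\,A(dw).$$
\end{corollary}

In particular, no background contains a zero residual, so simultaneous completions a.s.\ do not occur.

\subsection{State space collapse}

Let $\|\cdot\|$ denote the maximum norm. Fix $t_0>0$ and set $Q^*:=\sup_{t\le t_0r^2}|Q(t)|$.

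\begin{proposition}\label{prop:collapse}
In the setting of Theorem \ref{thm:RBM}, or of either assertion of Theorem \ref{thm:network},
$$\frac{1}{r+Q^*}\sup_{t\le t_0r^2}\|U(t)-\Delta Q(t)\|\to0\qquad\text{in probability.}$$
\end{proposition}

\begin{proof}
Take $q=r^{-2}$. In regime (E) we have $\phi\to0$, because $\psi$ is convex, vanishes at $0$, and has a positive limit at each fixed positive argument. Thus in both regimes the masses of the $m_j$ tend to $1$. Fix $K>0$. Call a customer \emph{small} if $|\xi|\le K$, and \emph{large} otherwise. Steps 1 and 2 treat regimes (E) and (S).

\emph{Step 1: small customers.} Let $U^K$ be the remaining work of the small customers. Under $\pi$, given $Q$, this is a sum of $|Q|$ independent vectors in $[0,K]^J$. Its conditional mean is $\Delta^K_rQ$, for a matrix $\Delta_r^K$ with entries in $[0,K]$. Integrating out the residual $y$ shows that $\Delta_r^K$ converges, as $r\to\infty$, to the matrix $\Delta^K$ obtained by restricting \eqref{eq:Delta} to $\{|\xi|\le K\}$. For $\delta>0$, Hoeffding's inequality gives
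\begin{equation}\label{eq:Hoeffding}
 \pi\big(\|U^K-\Delta_r^KQ\|>\delta(r+|Q|)\ \big|\ Q\big)\le2J\exp(-2\delta^2r/K^2).
\end{equation}
By Corollary \ref{cor:union}, with probability $1-O(r^2e^{-2\delta^2r/K^2})$, this deviation occurs neither in the initial state nor in any background up to time $2t_0r^2$. With probability tending to $1$, there is an event in $(t_0r^2,2t_0r^2]$.

Between consecutive events, $Q$ is constant and $U^K$ is affine in time, so $\|U^K-\Delta_r^KQ\|$ is largest at an endpoint. The states just before and just after an event consist of the background and at most one more job. Therefore, with probability tending to $1$,
\begin{equation}\label{eq:small}
 \sup_{t\le t_0r^2}\|U^K(t)-\Delta_r^KQ(t)\|\le\delta(r+Q^*)+K .
\end{equation}

\emph{Step 2: large customers.} Here a union bound over all events would be too costly, so we inspect each size class only at its own arrival times. Let $i_0=i_0(r)\to\infty$ so slowly that
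\begin{equation}\label{eq:i0}
 4^{i_0}\int|\xi|^2\cf\{|\xi|>2^{-i_0}r\}\,dA\to0 .
\end{equation}
The expected number of customers with $|\xi|>2^{-i_0}r$ who are present initially or arrive by time $t_0r^2$ is at most a constant times the quantity in \eqref{eq:i0}. For those present initially, this uses $\EV|Q(0)|=O(r)$. So we may assume that there are none.

For $i\ge i_0$, let class $i$ consist of the large customers with $2^{-i-1}r<|\xi|\le2^{-i}r$. Let $b_i$ be the integral of $|\xi|^2$ against $A$ over this class. Then
$$\sum_ib_i\le\epsilon_K:=\int|\xi|^2\cf\{|\xi|>K\}\,dA,\qquad A(\text{class }i)\le4^{i+1}b_ir^{-2}.$$
Let $N_i$ be the number of customers of class $i$ present. Under $\pi$, given $Q$, it is a sum of $|Q|$ independent indicators. For large $r$, each has mean at most $p_i:=2^{i+2}b_i/r$. If such a sum has mean $\mu$, then it is at least $x\ge e^2\mu$ with probability at most $e^{-x}$, by Chernoff's bound. Hence, for any $\beta>0$,
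\begin{equation}\label{eq:Chernoff}
 \pi\big(N_i\ge8p_i|Q|+\beta i\ \big|\ Q\big)\le e^{-\beta i}.
\end{equation}
Consider the event that, for some $i\ge i_0$, this deviation occurs in the initial state, or in the background of an external arrival of class $i$ by time $t_0r^2$. By Corollary \ref{cor:union}, its probability is at most
\begin{equation}\label{eq:classes}
 \sum_{i\ge i_0}\big(1+e^{t_0}4^{i+1}b_i\big)e^{-\beta i}.
\end{equation}
For $\beta=2$ this tends to $0$. Off this event, $N_i(t)\le8p_iQ^*+\beta i+1$ for all $i\ge i_0$ and $t\le t_0r^2$, because $N_i$ increases only at external arrivals of class $i$. Then
\begin{equation}\label{eq:large}
 \sup_{t\le t_0r^2}\|U(t)-U^K(t)\|\le\sum_{i\ge i_0}2^{-i}r\,(8p_iQ^*+\beta i+1)\le32\epsilon_KQ^*+o(r).
\end{equation}
As $K\to\infty$, we have $\epsilon_K\to0$ and $\Delta^K\to\Delta$. Since $\delta$ is arbitrary, \eqref{eq:small} and \eqref{eq:large} prove the claim in regimes (E) and (S).

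\emph{Step 3: conditioned initial states.} Since $n_r=O(r)$, the probability $\pi(Q=n_r)$ is at least a constant times $r^{-J}$. So conditioning multiplies the bound of Corollary \ref{cor:union} by $O(r^J)$. The estimates on the initial state are unchanged, since they were conditional on $Q$. Step 1 absorbs the extra factor.

In Step 2, take $i_0=\lfloor\eta\log_2r\rfloor$, where $\eta>0$ satisfies $2\eta<(1-\eta)\epsilon$. The moment of order $2+\epsilon$ gives \eqref{eq:i0}. For a sufficiently large constant $\beta$, the sum \eqref{eq:classes} is $o(r^{-J})$, and \eqref{eq:large} still holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RBM}]
Here $\Delta=\sigma^2/2$. By \eqref{eq:workload} and the continuity of the one-dimensional reflection map, $r^{-1}W(r^2\,\cdot\,)\Rightarrow W^*$. By Proposition \ref{prop:collapse}, with probability tending to $1$,
$$\Delta Q^*\le\sup_{t\le t_0r^2}W(t)+\tfrac12\Delta(r+Q^*).$$
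Hence $Q^*/r$ is tight. A second use of the proposition gives $r^{-1}\sup_{t\le t_0r^2}|W(t)-\Delta Q(t)|\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:network}]
Set $E(t):=U(t)-\Delta Q(t)$. By \eqref{eq:workload},
$$Q(t)=x(t)+RY(t),\qquad\text{where }x(t):=Q(0)+RX(t)+R\big(E(0)-E(t)\big).$$
So $(Q,x,Y)$ is regulated. By Lemmas \ref{lem:matrix} and \ref{lem:Williams}(i), $Q^*$ is at most a constant times $|Q(0)|+\sup\|X\|+\sup\|E\|$, with suprema over $[0,t_0r^2]$. As above, Proposition \ref{prop:collapse} shows first that $Q^*/r$ is tight, and then that $r^{-1}\sup\|E\|\to0$ in probability.

Thus $r^{-1}x(r^2\,\cdot\,)$ converges to Brownian motion with drift $-R\kappa$ and covariance $R\Gamma R^{\mathsf T}=R+R^{\mathsf T}$. Its initial law is as stated, since $Q_j$ is geometric with ratio $1/v_j$ under $\pi$. The increments of $X$ after any fixed time are independent of the history of the network up to that time. This independence passes to continuous limit points, and gives the martingale condition of Lemma \ref{lem:Williams}(ii).
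\end{proof}

\section{Diversity, de-Poissonization and heavy-tailed limits}\label{sec:diversity}

Throughout this section we assume \eqref{eq:RV} and work in regime (E). Time is measured in units of $rc$, and sizes in units of $c$. If $q=p/(rc)$, then $\phi=\Phi_r(p)/c$, where $\Phi_r(p)\to\Phi(p)$ by the convergence of Laplace exponents. Under $\pi$, the queue length $Q$ is geometric with
\begin{equation}\label{eq:geometric}
 \pi(Q=0)=\frac{p}{rv\,\Phi_r(p)} .
\end{equation}
We take $p=1$ unless stated otherwise.

\begin{remark}
The link with \cite{FPRW} can be made exact when $\kappa=0$. Under $\pi$, given $Q$, the amounts of service already received are i.i.d., with density proportional to $e^{-\Phi_r(p)a}\oPi_r(a)$. Write $\Phi=\Phi(p)$. The partial sums of these amounts, indexed by position divided by $r$, converge to a subordinator with Laplace exponent $(\Phi+\theta)^\alpha-\Phi^\alpha$. It is stopped at the limit of $Q/r$, an independent exponential time of rate $\Phi^\alpha$. By \cite[Proposition 2.2]{FPRW}, its jump intervals form an $(\alpha,\alpha)$-Poisson--Dirichlet interval partition with independent gamma total mass. This is the pseudo-stationary law of the type-0 evolution of that paper, and the stopping time is its diversity.
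\end{remark}

\subsection{Queue length as diversity}

Let $N_r^\epsilon(t)$ be the number of jobs present at time $t$ whose original size exceeds $\epsilon$. The next result is a queueing analogue of the uniform approximation of local times by block counts in \cite{FPRW0}.

\begin{proposition}\label{prop:diversity}
For any symmetric disciplines and $t_0>0$, the variables $\sup_{t\le t_0}Q_r(t)$ are tight. Moreover, for all $\delta>0$,
$$\lim_{\epsilon\downarrow0}\limsup_{r\to\infty}\PR\bigg(\sup_{t\le t_0}\Big|Q_r(t)-\frac{\Gamma(1-\alpha)}{1+\alpha}\,\epsilon^\alpha N_r^\epsilon(t)\Big|>\delta\bigg)=0 .$$
\end{proposition}

\begin{proof}
Constants $C$ may change from line to line but do not depend on $\epsilon$, $r$ or the discipline. Write $\Phi_r=\Phi_r(1)$ and
$$\mu_r(\epsilon):=rv\,m_1(\text{size}>\epsilon)=\int_{(\epsilon,\infty)}\frac{1-e^{-\Phi_rx}}{\Phi_r}\,\Pi_r(dx).$$
Then $\mu_r(0)/r\to1$. For $\epsilon>0$, $\mu_r(\epsilon)$ converges to a limit $\mu(\epsilon)$, and $\epsilon^\alpha\mu(\epsilon)\to(1+\alpha)/\Gamma(1-\alpha)$ as $\epsilon\downarrow0$. By \eqref{eq:Potter},
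\begin{equation}\label{eq:mulower}
 \mu_r(\epsilon)\ge C^{-1}\epsilon^{-\alpha/2}\qquad\text{for }x_0/c\le\epsilon\le1 .
\end{equation}

Fix a small $\epsilon>0$ and let $r$ be large. Set $\epsilon_i:=2^{-i}\epsilon$ for $0\le i\le I$, where $I$ is the last index with $2^{-I}\epsilon\ge x_0/c$. Set $\epsilon_{I+1}:=0$. Define
$$D_i:=N_r^{\epsilon_i}/\mu_r(\epsilon_i),\qquad\delta_i:=\epsilon_i^{\alpha/8},\qquad B_i:=\big\{|D_i-D_{i+1}|>\delta_i(1+D_{i+1})\big\}.$$
Under $\pi$, given $N_r^{\epsilon_{i+1}}$, the count $N_r^{\epsilon_i}$ is binomial with mean $\mu_r(\epsilon_i)D_{i+1}$. So Bernstein's inequality and \eqref{eq:mulower} give
$$\pi(B_i)\le2\exp\big(-\delta_i^2\mu_r(\epsilon_i)/3\big)\le2\exp\big(-\epsilon_i^{-\alpha/4}/C\big),\qquad0\le i\le I.$$

The pair $(D_i,D_{i+1})$ changes only when a job of size greater than $\epsilon_{i+1}$ arrives or departs. By \eqref{eq:Potter}, $\oPi_r(\epsilon_{i+1})\le C\epsilon_i^{-2}$. This includes $i=I$, since $\epsilon_I<2x_0/c$. By Corollary \ref{cor:union}, the probability that, for some $i$, one of these events up to time $t_0$ has its background in $B_i$ is at most
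$$Ce^{t_0}\sum_{i\ge0}(2^{-i}\epsilon)^{-2}\exp\big(-(2^{-i}\epsilon)^{-\alpha/4}/C\big).$$
This bound does not depend on $r$, and it tends to $0$ with $\epsilon$.

Suppose that no such event occurs. At any time $t\le t_0$, either $D_i=D_{i+1}=0$, or the pair is that of the most recent relevant background with at most one job added. Adding a job changes $D_i-D_{i+1}$ by at most $1/\mu_r(\epsilon_i)$, which is at most $\delta_i$ for small $\epsilon$. It does not decrease $D_{i+1}$. Hence $|D_i-D_{i+1}|\le2\delta_i(1+D_{i+1})$ throughout $[0,t_0]$. Taking the product over $i$ of the ratios $(1+D_i)/(1+D_{i+1})$ gives
\begin{equation}\label{eq:ratio}
 \sup_{t\le t_0}\bigg|\log\frac{1+N_r^\epsilon(t)/\mu_r(\epsilon)}{1+rQ_r(t)/\mu_r(0)}\bigg|\le C\epsilon^{\alpha/8}.
\end{equation}
For fixed $\epsilon$, $\sup_{t\le t_0}N_r^\epsilon(t)$ is bounded by a Poisson variable with bounded mean $t_0\oPi_r(\epsilon)$. So \eqref{eq:ratio} proves the first assertion. Given the first assertion, it also proves the second.
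\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Fix $\epsilon,t_0>0$, and call a job \emph{big} if its size exceeds $\epsilon$. We show that departures of big jobs do not cluster. For $\eta>0$, let $f(z)$ be the probability that a big job departs within time $\eta$, starting from state $z$.

By \eqref{eq:pseudo1}, $\pi$ is the law of the state at an independent exponential time $\tau$ of rate $1$. In the following, sums are over the departure times $t$ of big jobs. By the Markov property and \eqref{eq:pseudo2},
$$\pi(f)\le\EV\sum_t\cf\{t-\eta\le\tau<t\}\le(e^\eta-1)\,\EV\sum_te^{-t}\le(e^\eta-1)\oPi_r(\epsilon).$$
The state just after a departure is its background. So by the strong Markov property and \eqref{eq:pseudo2}, the probability that some big departure by time $t_0$ is followed by another within time $\eta$ is at most
$$e^{t_0}\oPi_r(\epsilon)\,\pi(f)\le e^{t_0}(e^\eta-1)\oPi_r(\epsilon)^2 .$$
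The same bound holds for big arrivals, which form a Poisson process of rate $\oPi_r(\epsilon)$. Off these two events, $|N_r^\epsilon(t)-N_r^\epsilon(s)|\le1$ whenever $s,t\le t_0$ and $|t-s|\le\eta$.

Now let $r\to\infty$, then $\eta\downarrow0$, then $\epsilon\downarrow0$. Proposition \ref{prop:diversity} gives
$$\lim_{\eta\downarrow0}\limsup_{r\to\infty}\PR\Big(\sup_{s,t\le t_0,\ |t-s|\le\eta}|Q_r(t)-Q_r(s)|>\delta\Big)=0\qquad\text{for all }\delta>0.$$
As $Q_r(0)=0$, the sequence is tight and its limit points are continuous.

Let $\bQ$ be a limit point. By \eqref{eq:pseudo1} and \eqref{eq:geometric} with general $p$, it has the stated law at an exponential time of rate $p$. For bounded continuous $F$, this determines the Laplace transform of the continuous function $t\mapsto\EV F(\bQ(t))$, and hence the function itself.
\end{proof}

\subsection{The limits for processor sharing and last-come-first-served}

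With tightness in hand, convergence of occupation measures is enough to identify the PS limit.

\begin{proof}[Proof of the PS assertions of Theorems \ref{thm:converge} and \ref{thm:identify}]
Let $Q_r'$ be as in Lemma \ref{lem:timechange}. By Theorem \ref{thm:tight}, the pairs $(X_r,Q'_r)$ are tight. Along a subsequence, by Skorokhod's representation theorem, we may assume that a.s.\ $X_r\to\bX$ and $Q'_r\to\bQ$. Here $\bQ$ is continuous and the second convergence is locally uniform.

Let $(g,d)$ be an excursion interval of $\bW$, and let $\eta>0$ be small. By the path properties in Section \ref{sec:scaffolding}, the infima of $\bX$ over $[0,g-\eta]$ and over $[g+\eta,d-\eta]$ exceed $\inf_{[0,g]}\bX$, while its infimum over $[0,d+\eta]$ is smaller. These strict inequalities imply that $W_r$ has excursion intervals $(g_r,d_r)\to(g,d)$.

We have $W_r\to\bW$ at Lebesgue-a.e.\ time, and the occupation measure of the limiting excursion has no atoms. Hence $O_r\to O$ pointwise. The convergence is uniform on $[0,\infty)$, because these functions are monotone, $O$ is continuous, and their total masses converge. Consequently
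\begin{equation}\label{eq:profileconv}
 \ell_r(y)=Q'_r(g_r+O_r(y))\to\bQ(g+O(y))\qquad\text{uniformly in }y\ge0 .
\end{equation}
Integrating in $y$ gives $O(y)=\int_0^y\bQ(g+O(z))\,dz$. By continuity, $\bQ(g+O(y))=\ell(y)$, which is \eqref{eq:PSlimit}.

The function $O$ maps onto $[0,d-g]$, and the excursion intervals are dense. So \eqref{eq:PSlimit} determines the continuous process $\bQ$ as a function of $\bX$. All limit points therefore have the same law.

Finally, the excursion intervals of $\bW$ cover Lebesgue-almost all times, and none has length $a$. So the first excursion interval of $W_r$ longer than $a$ converges to that of $\bW$. Now \eqref{eq:profileconv} gives the convergence of profiles.
\end{proof}

\begin{proof}[Proof of the LCFS assertions of Theorems \ref{thm:converge} and \ref{thm:identify}]
Under LCFS, a job that arrives at time $s\le t$ is present at time $t$ exactly when $X_r(s-)<\inf_{[s,t]}X_r$. So $N_r^\epsilon(t)$ is the count in Lemma \ref{lem:height}, with $X_r$ in place of $\bX$.

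Fix $t$ and $\epsilon$. Almost surely, $\bX$ has no jump at $t$ and no jump of size $\epsilon$. Also, by the strong Markov property, $\bX(s-)\ne\inf_{[s,t]}\bX$ at each time $s<t$ of a jump larger than $\epsilon$. Hence the count is a.s.\ continuous at $\bX$. Proposition \ref{prop:diversity} and Lemma \ref{lem:height} now show that the finite-dimensional distributions of $Q_r$ converge to those of $\bH$. Theorem \ref{thm:tight} supplies tightness.
\end{proof}

\subsection{Dependence on the discipline}

We distinguish the two limits by their regularity. The following lemma is proved in Appendix \ref{sec:rough}.

\begin{lemma}\label{lem:rough}
Let $\kappa=0$, and let $\ell$ be the profile of the first excursion of $\bW$ that reaches level $1$. If $\eta>\alpha/2$, then $\PR(|\ell(1-h)-\ell(1)|\le h^\eta)\to0$ as $h\downarrow0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:nonuniversal}]
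Since $\alpha<1$, we can choose $\alpha/2<\eta<\eta'<\alpha/(1+\alpha)$. If $\bQ^{\rm PS}$ had the law of $\bH$, it would be locally $\eta'$-H\"older, by Lemma \ref{lem:height}. By \eqref{eq:PSlimit}, so would every profile, because $O$ is Lipschitz. This contradicts Lemma \ref{lem:rough}.

For the second assertion, suppose that $\gamma(n,\cdot\,)$ is given for $n\le n_0$. Define its \emph{PS extension} by $\gamma(n,i)=\cf\{i>n_0\}/(n-n_0)$ for $n>n_0$. Define its \emph{LCFS extension} by $\gamma(n,n)=1$ for $n>n_0$. Under either extension, the first $n_0$ jobs are frozen while $Q>n_0$. So if we delete the times when $Q\le n_0$, then $Q-n_0$ becomes a concatenation of independent busy periods of a PS or LCFS queue, respectively.

By \eqref{eq:pseudo1} and \eqref{eq:geometric}, the expected amount of time deleted from $[0,t_0]$ is $O(1/r)$. The same is true of the idle time of the pure PS or LCFS queue. By Theorem \ref{thm:tight}, these deletions do not affect the limits. Hence $Q_r\Rightarrow\bQ^{\rm PS}$ under a PS extension, and $Q_r\Rightarrow\bH$ under an LCFS extension.

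We now alternate. Fix a metric for weak convergence on Skorokhod space, and set $n_1=0$. Suppose that $\gamma$ has been defined for $n\le n_i$. Take its PS extension if $i$ is odd, and its LCFS extension if $i$ is even. Choose $r_i\ge i$ such that, under this extension, the law of $Q_{r_i}$ is within $1/i$ of the corresponding limit. Then choose $n_{i+1}>n_i$ such that, with probability at least $1-1/i$, fewer than $n_{i+1}$ jobs arrive in system $r_i$ by time $i$. Keep the extension for $n\le n_{i+1}$, and continue.

Later choices affect $Q_{r_i}$ on $[0,i]$ with probability at most $1/i$. So under the resulting discipline, $Q_{r_i}$ converges to $\bQ^{\rm PS}$ along odd $i$ and to $\bH$ along even $i$.
\end{proof}

\appendix

\section{Roughness of profiles}\label{sec:rough}

\begin{proof}[Proof of Lemma \ref{lem:rough}]
Let $\mathbf n$ be the It\^o measure of the excursions of $\bX$ away from $0$, with local time normalized as occupation density. Let $L^x$ be the total local time of an excursion at level $x$, and let $G\ge0$ be the depth of its infimum. Under the scaling of $\bX$, multiplying space by $h$ multiplies local time by $h^\alpha$. Hence, for $0<a<b$ and $h\le1/2$,
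\begin{equation}\label{eq:scaling}
 \mathbf n\big(ah^\alpha<L^{-h}<bh^\alpha,\ G<1\big)=h^{-\alpha}\,\mathbf n\big(a<L^{-1}<b,\ G<1/h\big)\ge\lambda h^{-\alpha},
\end{equation}
where $\lambda:=\mathbf n(a<L^{-1}<b,\ G<2)$. An excursion can visit $-1$ without reaching $-2$, and it then collects positive local time at $-1$. So we can fix $a$ and $b$ with $\lambda>0$.

Let $\tau$ be the first time at which $\bW=1$. Since $\bW$ has no negative jumps, $\tau$ lies in the excursion of the lemma. From time $\tau$ until it hits $0$, the process $\bW$ moves as $\bX$ does. Its excursions away from level $1$ form a Poisson point process with intensity $\Leb\otimes\mathbf n$, observed up to the first excursion with $G\ge1$. That excursion occurs at local time $\ell(1)>0$.

Condition on the path up to $\tau$, on $\ell(1)$, and on this last excursion. The earlier excursions then form a Poisson process with intensity $\ell(1)\,\mathbf n(\,\cdot\,;G<1)$. Let $\Sigma_h$ be the sum of $L^{-h}$ over those with $ah^\alpha<L^{-h}<bh^\alpha$. Then $\ell(1-h)-\ell(1)$ is the sum of $\Sigma_h$ and a conditionally independent variable.

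The variable $\Sigma_h$ is compound Poisson. Its jumps are at most $bh^\alpha$, and by \eqref{eq:scaling} its variance is at least $\lambda a^2\ell(1)h^\alpha$. By Lindeberg's theorem, $\Sigma_h$ is asymptotically normal after centering and dividing by its standard deviation. Since $h^\eta=o(h^{\alpha/2})$, the conditional probability that $|\Sigma_h-x|\le h^\eta$ tends to $0$, uniformly in $x\in\BR$. The lemma follows by dominated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barbour} A.~D. Barbour. Networks of queues and the method of stages. \emph{Adv. Appl. Probab.} 8, 1976.

\bibitem{BCMP} F.~Baskett, K.~M. Chandy, R.~R. Muntz and F.~G. Palacios. Open, closed, and mixed networks of queues with different classes of customers. \emph{J. ACM} 22, 1975.

\bibitem{Bertoin} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

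\bibitem{Boylan} E.~S. Boylan. Local times for a class of Markoff processes. \emph{Illinois J. Math.} 8, 1964.

\bibitem{Bramson} M.~Bramson. State space collapse with application to heavy traffic limits for multiclass queueing networks. \emph{Queueing Syst.} 30, 1998.

\bibitem{DLG} T.~Duquesne and J.-F. Le~Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281, 2002.

\bibitem{FPRW0} N.~Forman, S.~Pal, D.~Rizzolo and M.~Winkel. Uniform control of local times of spectrally positive stable processes. \emph{Ann. Appl. Probab.} 28, 2018.

\bibitem{FPRW} N.~Forman, S.~Pal, D.~Rizzolo and M.~Winkel. Diffusions on a space of interval partitions: Poisson--Dirichlet stationary distributions. arXiv:1910.07626, 2019.

\bibitem{FZ} B.~Fralix and B.~Zwart. Time-dependent properties of symmetric queues. \emph{Queueing Syst.} 67, 2011.

\bibitem{Grishechkin} S.~Grishechkin. On a relationship between processor-sharing queues and Crump--Mode--Jagers branching processes. \emph{Adv. Appl. Probab.} 24, 1992.

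\bibitem{Gromoll} H.~C. Gromoll. Diffusion approximation for a processor sharing queue in heavy traffic. \emph{Ann. Appl. Probab.} 14, 2004.

\bibitem{KZB} O.~Kella, B.~Zwart and O.~Boxma. Some time-dependent properties of symmetric $M/G/1$ queues. \emph{J. Appl. Probab.} 42, 2005.

\bibitem{Kelly} F.~P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.

\bibitem{Lambert} A.~Lambert. The contour of splitting trees is a L\'evy process. \emph{Ann. Probab.} 38, 2010.

\bibitem{LS} A.~Lambert and F.~Simatos. Asymptotic behavior of local times of compound Poisson processes with drift in the infinite variance case. \emph{J. Theoret. Probab.} 28, 2015.

\bibitem{LSZ} A.~Lambert, F.~Simatos and B.~Zwart. Scaling limits via excursion theory: interplay between Crump--Mode--Jagers branching processes and processor-sharing queues. \emph{Ann. Appl. Probab.} 23, 2013.

\bibitem{LGLJ} J.-F. Le~Gall and Y.~Le~Jan. Branching processes in L\'evy processes: the exploration process. \emph{Ann. Probab.} 26, 1998.

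\bibitem{Limic00} V.~Limic. On the behavior of LIFO preemptive resume queues in heavy traffic. \emph{Electron. Commun. Probab.} 5, 2000.

\bibitem{Limic01} V.~Limic. A LIFO queue in heavy traffic. \emph{Ann. Appl. Probab.} 11, 2001.

\bibitem{TW} L.~M. Taylor and R.~J. Williams. Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant. \emph{Probab. Theory Related Fields} 96, 1993.

\bibitem{WilliamsInv} R.~J. Williams. An invariance principle for semimartingale reflecting Brownian motions in an orthant. \emph{Queueing Syst.} 30, 1998.

\bibitem{WilliamsMCQN} R.~J. Williams. Diffusion approximations for open multiclass queueing networks: sufficient conditions involving state space collapse. \emph{Queueing Syst.} 30, 1998.

\bibitem{Zwart} B.~Zwart. Conjectures on symmetric queues in heavy traffic. \emph{Queueing Syst.} 100, 2022.

\end{thebibliography}

\end{document}
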